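\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\thepunct. #1.}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\F{\mathbb F}
\def\GL{\mathrm{GL}}\def\OO{\mathrm O}\def\U{\mathrm U}
\def\Mat{\mathrm{Mat}}\def\We{\mathrm{We}}
\def\tr{\operatorname{tr}}\def\vol{\operatorname{vol}}\def\im{\operatorname{im}}
\def\cV{\mathcal V}\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cS{\mathcal S}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cA{\mathcal A}
\def\frg{\mathfrak g}\def\frh{\mathfrak h}\def\fre{\mathfrak e}\def\frm{\mathfrak m}
\def\la{\langle}\def\ra{\rangle}\def\ov{\overline}\def\wt{\widetilde}
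\def\le{\leqslant}\def\ge{\geqslant}\def\phi{\varphi}\def\kappa{\varkappa}
\def\sm{\smallskip}

\begin{document}

\begin{center}
\Large\bf
Complete spectral data for $p$-adic double cosets
and interpolation on Bruhat--Tits buildings
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
Let $\Gamma$ be the semigroup of double cosets of $\GL(\alpha+k\infty,\Q_p)$ by the diagonal subgroup $\OO(\infty,\Z_p)$. Neretin constructed a homomorphism, the characteristic function, from $\Gamma$ to a semigroup of maps between Bruhat--Tits buildings. He left open the problem of finding data that separate double cosets. We solve this problem. For odd $p$, double cosets of matrices $g$ of order $\alpha+km$ are separated by the characteristic function of the direct sum of $2m+1$ copies of $g$, together with a `divisor' defined by Gauss integrals. Fewer than $m/2$ copies do not suffice. A variant holds for $p=2$. For all $p$ we find the fibers and the image of the map sending a double coset to its sequence of characteristic functions, and we prove an analog of the Nevanlinna--Pick theorem.
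}

\section{The problem of spectral data}

\punct{The real model}
The double cosets $\OO(\infty)\setminus\U(n+\infty)/\OO(\infty)$ form a semigroup. Each of them has a characteristic function, which is a rational matrix function, and these functions multiply pointwise. Three facts turn this into a description of the semigroup (see \cite[IX.4]{N-book} and the survey in \cite[1.3--1.6]{N}).

\sm

(A) The characteristic function and a certain divisor determine the double coset.

(B) The characteristic function alone determines it modulo a central subsemigroup.

(C) Characteristic functions admit an intrinsic description as inner functions.

\punct{The $p$-adic semigroup}
Fix a prime $p$ and integers $\alpha\ge0$, $k\ge1$. For $m\ge1$ put $n=\alpha+km$ and
$$
\Q_p^n=\Q_p^\alpha\oplus(\Q_p^k\otimes\Q_p^m),\qquad G_m=\GL(n,\Q_p),\qquad K_m=\OO(m,\Z_p).
$$
For a matrix $f$, possibly rectangular, write $\widehat f=1_\alpha\oplus(1_k\otimes f)$. We embed $K_m$ in $G_m$ by $f\mapsto\widehat f$. Let $\mathbf G=\bigcup G_m$, $\mathbf K=\bigcup K_m$ and $\Gamma=\mathbf K\setminus\mathbf G/\mathbf K$. Let $\Gamma_m$ be the set of double cosets meeting $G_m$. The double cosets of $g$, $h$ are denoted by $\frg$, $\frh$.

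Let $g\in G_m$, $h\in G_{m'}$. Extend them by identity operators to operators $\wt g$, $\wt h$ in $\Q_p^\alpha\oplus\bigl(\Q_p^k\otimes(\Q_p^m\oplus\Q_p^{m'})\bigr)$. The double coset of $\wt g\,\wt h$ is the product $\frg\star\frh$ of \cite[2.2]{N}. The double cosets of matrices $1_\alpha\oplus e$ form a central subsemigroup $Z\subset\Gamma$.

\punct{Purpose of the paper}
The main construction of \cite{N} attaches to $\frg\in\Gamma$ a map $\chi_\frg$ between Bruhat--Tits buildings, with $\chi_{\frg\star\frh}=\chi_\frg\chi_\frh$. The statements (A)--(C) are not obtained there. A footnote in \cite[1.12]{N} points out that the divisor is missing, predicts that a whole sequence of characteristic functions is needed, and notes that classical invariant theory is not available over $\Z_p$.

We prove $p$-adic versions of all three statements. We use the characteristic functions $\chi^{[l]}_\frg$ of the matrices $g\otimes1_l$, and call $l$ the {\it level}.

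\sm

--- We define a divisor $\delta^{[l]}_\frg$. For odd $p$ the pair $(\chi^{[l]},\delta^{[l]})$ separates $\Gamma_m$ as soon as $l\ge2m+1$, whatever $k$ and $\alpha$ are (Theorem \ref{th:sep}, which also treats $p=2$). This is optimal up to an absolute constant factor (Theorem \ref{th:low}).

\sm

--- The sequence $\chi^{[l]}_\frg$ determines $\frg$ exactly modulo $Z$ (Theorem \ref{th:fib}).

\sm

--- We define inner functions by two axioms. We identify the characteristic functions among them and show that these are dense (Theorem \ref{th:im}). We also solve the interpolation problem (Theorem \ref{th:pick}); this result applies in particular to the original function $\chi_\frg$.

\punct{Earlier work}
The functions of higher level were introduced over $\C$ by Neretin \cite{N-inv}. He showed that, together with determinantal divisors, they separate unitary conjugacy classes and points of categorical quotients. Characteristic functions of $p$-adic conjugacy classes are studied in \cite{N-tree}. Over a field, Derksen, Klep, Makam and Vol\v ci\v c \cite{DKMV} proved that ranks of linear pencils separate similarity orbits of matrix tuples. These results do not give separation of orbits of $\OO(m,\Z_p)$.

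Several of our tools are borrowed. The idea of recovering a structure by counting homomorphisms is due to Lov\'asz \cite{Lov}. Gauss sums are classical invariants of a single $p$-adic quadratic form \cite{OM}. Lemma \ref{l:muller} adapts the inclusion--exclusion argument of Lov\'asz and M\"uller for edge reconstruction of graphs \cite{Mul}. Lemma \ref{l:lurk} is a $p$-adic form of the `lurking isometry' argument, and Theorem \ref{th:pick} is modeled on Pick theorems for free functions \cite{AM}, \cite{BMV}. The test point of Subsection \ref{ss:test} imitates free realizations in the model theory of modules \cite{Pr}.

\punct{Structure of the paper}
Section 2 contains preliminaries. The results are stated in Section 3 and proved in Sections 4--6.

\punct{Notation}
We write $\Mat_{r,l}$ for the space of $r\times l$ matrices over $\Q_p$, with the pairing $a\cdot b=\tr a^tb$. A matrix is {\it integral} if its entries lie in $\Z_p$. Haar measure gives volume 1 to the set of integral matrices. We put $g^{-t}=(g^t)^{-1}$. By $\psi$ we denote the standard character of $\Q_p$ with kernel $\Z_p$.

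\section{Preliminaries. Submodules, characteristic functions, Gauss integrals}

\punct{Submodules}
A {\it submodule} is a $\Z_p$-submodule of a finite-dimensional space over $\Q_p$. A {\it lattice} is a compact open submodule. Given a nondegenerate pairing, the dual $R^\lozenge$ of a submodule $R$ consists of the vectors that pair integrally with $R$. All submodules are closed, and $R^{\lozenge\lozenge}=R$. A submodule $R$ of a symplectic space is {\it self-dual} if $R^\lozenge=R$. We often use the fact that {\it an inclusion between self-dual submodules is an equality}.

As in \cite[3.4]{N}, we write $R_N\nearrow R$ if every compact subset of $R$ lies in $R_N$ for large $N$, and $R_N$ lies in any given $\varepsilon$-neighborhood of $R$ for large $N$. For self-dual submodules the first condition implies the second, by duality.

\punct{Spaces of level $l$}
Put
$$
\cV_l=\Mat_{\alpha,l}\oplus\Mat_{\alpha,l},\qquad \cH_l=\Mat_{k,l}\oplus\Mat_{k,l}.
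$$
Elements are written as $z=(z^+,z^-)$. For two elements, possibly of different levels, put
$$
[z,z']=(z^+)^t z'^{\,-},\qquad \mu(z)=[z,z].
$$
The symplectic form is $B(z,z')=\tr[z,z']-\tr[z',z]$. For elements $w=(u,v)$, $w'=(u',v')$ of the spaces $\cV_l\oplus\cV_l$ we put $[w,w']=[v,v']-[u,u']$, and define $\mu$, $B$ by the same formulas.

Placing matrices side by side gives an element $z\oplus z'$ of level $l+l'$. For a pair $A=(A^+,A^-)$ of $l\times l'$ matrices we put $zA=(z^+A^+,z^-A^-)$ and $wA=(uA,vA)$.

\punct{Characteristic functions}
We identify a matrix in $\Mat_{n,l}$ with a collection $(u,x_1,\dots,x_m)$, where $u\in\Mat_{\alpha,l}$ and $x_j\in\Mat_{k,l}$. The matrix $\widehat f$ keeps $u$ and replaces $x_i$ by $\sum_jf_{ij}x_j$. In the same way, $u\in\cV_l$ and $x_1,\dots,x_m\in\cH_l$ form a pair $\xi=(\xi^+,\xi^-)$ of $n\times l$ matrices.

Let $g\in G_m$, and let $Q,T\subset\cH_l$ be self-dual submodules. Then $\chi^{[l]}_g(Q,T)$ is the set of all $(u,v)\in\cV_l\oplus\cV_l$ for which there are $x_j\in Q$, $y_j\in T$ such that $\xi=(u,x_1,\dots,x_m)$ and $\eta=(v,y_1,\dots,y_m)$ satisfy
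\begin{equation}
\eta^+=g\,\xi^+,\qquad \eta^-=g^{-t}\xi^-.
\label{eq:main}
\end{equation}
We call $\xi$, $\eta$ {\it witnesses}, and often omit the superscript $[l]$.

This is the characteristic function of \cite{N} for the matrix $g\otimes1_l$, with $\alpha$, $k$ replaced by $l\alpha$, $lk$. Hence, by \cite[4.3]{N}, {\it the submodule $\chi_g(Q,T)$ is self-dual, it depends only on $\frg$, and}
$$
\chi_{\frg\star\frh}(Q,T)=\chi_\frg(Q,T)\,\chi_\frh(Q,T),
$$
where the product is the composition of relations. For $\fre\in Z$, the value $\chi_\fre(Q,T)$ is the identity relation.

\punct{Gauss integrals}
Let $q$ be a quadratic form on $\Q_p^d$, possibly degenerate, with polar form $\beta(f,t)=q(f+t)-q(f)-q(t)$. For a lattice $\cL$ put
$$
\cL^0=\{t\in\cL:\beta(\cL,t)\subset\Z_p\},\qquad
\gamma(\cL)=(\vol\cL\cdot\vol\cL^0)^{1/2}.
$$

\begin{lemma}\label{l:gauss}
{\rm a)} The integral of $\psi\circ q$ over a coset $a+\cL$ has modulus $0$ or $\gamma(\cL)$.

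{\rm b)} The integral over $\cL$ is zero or has the form $\varepsilon p^{j/2}$, where $\varepsilon^8=1$, $j\in\Z$. For odd $p$ it is not zero.

{\rm c)} If $\cL\subset\cL'$, then $\gamma(\cL)\le\gamma(\cL')$.
\end{lemma}

{\sc Proof.} The squared modulus in a) equals $\vol\cL\int_{\cL^0}\psi(q(t)+\beta(a,t))\,dt$, and the integrand is a character of $\cL^0$. For odd $p$ and $a=0$ this character is trivial. The form of the value in b) is classical: one splits $q$ over $\Z_p$ into forms in one or two variables and evaluates the usual Gauss sums. Finally,
$$
\int_{\cL_1\times\cL_2}\psi\circ\beta=\vol\cL_1\cdot\vol\{t\in\cL_2:\beta(\cL_1,t)\subset\Z_p\}.
$$
This increases with $\cL_2$, and by symmetry with $\cL_1$. This gives c). \hfill$\square$

\punct{The Weil representation}\label{ss:weil}
Let $p$ be odd. For $z\in\Mat_{r,l}\oplus\Mat_{r,l}$ define an operator in $L^2(\Mat_{r,l})$ by
$$
\Psi(z)F(\xi)=\psi\bigl(z^-\cdot(\xi-z^+/2)\bigr)F(\xi-z^+).
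$$
We need the following theorem of Nazarov (\cite{Naz}, see also \cite[3.16]{N}). Consider the self-dual submodules $P\subset\cV_l\oplus\cV_l$ whose intersections with both summands are compact. They form a semigroup. For each such $P$, the bounded operators $X$ in $L^2(\Mat_{\alpha,l})$ satisfying
\begin{equation}
\Psi(v)X=X\Psi(u)\qquad\text{for all $(u,v)\in P$}
\label{eq:weil}
\end{equation}
form a one-dimensional space. Fix a nonzero element $\We(P)$ of this space. Then
$$
\We(P)\We(P')=s(P,P')\We(PP'),\qquad s(P,P')\in\C^\times.
$$

\section{Spectral data}

\punct{An operator-valued characteristic function}
A {\it Gaussian} of level $l$ is a function on $\Mat_{k,l}$ of the form
$$
\phi(x)=1_L(x)\,\psi(S(x)),
$$
where $L$ is a lattice and $S$ is a quadratic form. Put $\phi_m(x_1,\dots,x_m)=\prod_j\phi(x_j)$. Define $J_\phi:L^2(\Mat_{\alpha,l})\to L^2(\Mat_{n,l})$ by $J_\phi F=F\otimes\phi_m$. The group $G_m$ acts in $L^2(\Mat_{n,l})$ by the unitary operators
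$$
\pi(g)F(\xi)=|\det g|^{-l/2}F(g^{-1}\xi).
$$
For Gaussians with $\la\phi,\phi'\ra\ne0$ we put
$$
W^{[l]}_g(\phi,\phi')=\la\phi,\phi'\ra^{-m}\,J_{\phi'}^*\,\pi(g)\,J_\phi .
$$
For odd $p$ the condition $\la\phi,\phi'\ra\ne0$ always holds, by Lemma \ref{l:gauss}.

\begin{proposition}\label{pr:W}
The operator $W_g(\phi,\phi')$ depends only on $\frg$, and
$$
W_{\frg\star\frh}(\phi,\phi')=W_\frg(\phi,\phi')\,W_\frh(\phi,\phi').
$$
\end{proposition}

\punct{The divisor}
Let $p$ be odd. Every self-dual lattice in $\cH_l$ has the form
$$
Q=\{z:\ z^+\in L,\ z^--\Sigma z^+\in L^\lozenge\},
$$
where $L$ is a lattice and $\Sigma$ is a symmetric operator in $\Mat_{k,l}$. The form $x\cdot\Sigma x$ is determined by $Q$ up to a form that is integral on $L$. So $\phi_Q(x)=1_L(x)\psi(\frac12x\cdot\Sigma x)$ defines a bijection between self-dual lattices and Gaussians.

\begin{proposition}\label{pr:delta}
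Let $p$ be odd, and let $Q,T\subset\cH_l$ be self-dual lattices. There is a number $\delta^{[l]}_\frg(Q,T)\in\C^\times$ such that
$$
W_\frg(\phi_Q,\phi_T)=\delta^{[l]}_\frg(Q,T)\,\We\bigl(\chi_\frg(Q,T)\bigr).
$$
At each point $(Q,T)$ we have $\delta_{\frg\star\frh}=\delta_\frg\,\delta_\frh\;s(\chi_\frg,\chi_\frh)$.
\end{proposition}

We call $\delta^{[l]}_\frg$ the {\it divisor} of level $l$. As in the real case, its product formula has a correction term that depends only on the characteristic functions. Results about odd $p$ below can be read in terms of either $W$ or $(\chi,\delta)$. For $p=2$ we use $W$.

\punct{Separation of double cosets}

\begin{theorem}\label{th:sep}
Let $\frg,\frh\in\Gamma_m$.

{\rm a)} Let $p$ be odd and $l\ge\min(2m+1,\ \alpha+km)$. If $\chi^{[l]}_\frg=\chi^{[l]}_\frh$ and $\delta^{[l]}_\frg=\delta^{[l]}_\frh$ on all pairs of self-dual lattices, then $\frg=\frh$.

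{\rm b)} Let $p=2$ and $l\ge\min(3m+4,\ \alpha+k(m+1))$. If $W^{[l]}_\frg=W^{[l]}_\frh$, then $\frg=\frh$.

In particular, for every $p$ the homomorphism $\frg\mapsto(W^{[l]}_\frg)_{l\ge1}$ is injective on $\Gamma$.
\end{theorem}

The next theorem confirms that no finite set of levels is enough.

\begin{theorem}\label{th:low}
{\rm a)} There are infinitely many elements of $Z\cap\Gamma_m$ having the same functions $W^{[l]}$ for all $l<m/2$. If $k=1$, the same holds for all $l<m$.

{\rm b)} Let $\alpha\ge1$ and $l_0\ge1$. There are infinitely many double cosets whose functions $\chi^{[l]}$ agree on pairs of lattices for all $l\le l_0$, while the full sequences $(\chi^{[l]})_{l\ge1}$ are pairwise distinct.
\end{theorem}

Thus for odd $p$ the least level separating $\Gamma_m$ lies between $m/2$ and $2m+1$. For $k=1$, $\alpha=0$ it equals $m$.

\punct{Fibers of the characteristic function}

\begin{theorem}\label{th:fib}
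Let $p$ be arbitrary, $g\in G_m$, $h\in G_{m'}$, $n=\alpha+km$. The following conditions are equivalent:

{\rm (i)} $\chi^{[l]}_\frg=\chi^{[l]}_\frh$ for all $l$;

{\rm (ii)} $\chi^{[2n]}_\frg=\chi^{[2n]}_\frh$ on pairs of self-dual lattices;

{\rm (iii)} there are integral $m'\times m$ matrices $f_1$, $f_2$ such that
\begin{equation}
h\,\widehat f_1=\widehat f_2\,g,\qquad h^{-t}\,\widehat f_1=\widehat f_2\,g^{-t};
\label{eq:inter}
\end{equation}

{\rm (iv)} $\frg\star\fre'=\frh\star\fre$ for some $\fre,\fre'\in Z$.
\end{theorem}

We denote by $\Gamma/Z$ the quotient of $\Gamma$ by the relation (iv).

\punct{Inner functions}
For a submodule $Q\subset\cH_l$ let $\frm(Q)\subset\Mat_{l,l}$ be the $\Z_p$-span of the matrices $\mu(x)$, $x\in Q$.

\begin{definition}
An {\rm inner function} is a rule $\Phi$ that assigns, for each $l$, a self-dual submodule $\Phi(Q,T)\subset\cV_l\oplus\cV_l$ to each pair of self-dual submodules $Q,T\subset\cH_l$, so that

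{\rm (I1)} $\Phi(Q\oplus Q',T\oplus T')=\Phi(Q,T)\oplus\Phi(Q',T')$;

{\rm (I2)} $\mu(w)\in\frm(Q)+\frm(T)$ for all $w\in\Phi(Q,T)$.
\end{definition}

Condition (I2) replaces the indefinite contractivity of the real theory, with a $\Z_p$-span in place of a positive cone. Every $\chi_\frg$ is inner. Indeed, (I1) is clear, and (\ref{eq:main}) gives $(\xi^+)^t\xi^-=(\eta^+)^t\eta^-$, that is,
\begin{equation}
\mu(u)+\sum\mu(x_j)=\mu(v)+\sum\mu(y_j).
\label{eq:balance}
\end{equation}

Let $w=(u,v)$. A triple $(Q,T,w)$ of level $l$ is {\it nondegenerate} if the following holds for each sign $\pm$. No nonzero column of height $l$ is annihilated by $u^\pm$ and all $x^\pm$, $x\in Q$, and none is annihilated by $v^\pm$ and all $y^\pm$, $y\in T$. This is automatic when $Q$, $T$ are lattices.

An inner function $\Phi$ is {\it finite} if there is a nondegenerate triple $(Q,T,w)$ such that $\Phi$ is the only inner function with $w\in\Phi(Q,T)$. Recall that finite Blaschke products are precisely the functions that occur as unique solutions of finite Pick problems.

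\begin{theorem}\label{th:im}
Let $p$ be arbitrary.

{\rm a)} The characteristic functions are exactly the finite inner functions. So $\frg\mapsto\chi_\frg$ is an isomorphism of $\Gamma/Z$ onto the set of finite inner functions with the pointwise product.

{\rm b)} Let $\Phi$ be defined on pairs of self-dual lattices of all levels, with self-dual values. Then $\Phi$ satisfies {\rm(I1)}, {\rm(I2)} if and only if there are $\frg_N\in\Gamma$ with $\chi_{\frg_N}(Q,T)\nearrow\Phi(Q,T)$ for all such pairs.
\end{theorem}

\punct{Interpolation}

\begin{theorem}\label{th:pick}
Let $Q_i,T_i\subset\cH_{l_i}$ and $P_i\subset\cV_{l_i}\oplus\cV_{l_i}$ be self-dual lattices, where $i$ runs over a finite set. A double coset $\frg$ with $\chi_\frg(Q_i,T_i)=P_i$ for all $i$ exists if and only if
\begin{equation}
\mu(P_i\oplus P_j)\subset\frm(Q_i\oplus Q_j)+\frm(T_i\oplus T_j)\qquad\text{for all $i$, $j$}.
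\label{eq:pick}
\end{equation}
For odd $p$ this is equivalent to the following condition: for all $i$, $j$ and all pairs $A=(A^+,A^-)$ of $l_i\times l_j$ matrices,
\begin{equation}
Q_iA\subset Q_j,\quad T_iA\subset T_j\quad\Longrightarrow\quad P_iA\subset P_j .
\label{eq:schwarz}
\end{equation}
\end{theorem}

{\sc Remark.} At level 1, $A$ is an operator $\mathrm{diag}(\lambda^+,\lambda^-)$ with scalar $\lambda^\pm$. So for odd $p$, monotonicity under these operators is the only constraint on finitely many lattice values, at lattice points, of the characteristic functions of \cite{N}. \hfill$\boxtimes$

\sm

{\sc Remark.} We do not determine the exact least separating level for general $k$, $\alpha$. We also do not give an intrinsic description of the set of all divisors. \hfill$\boxtimes$

\section{Proofs. The divisor and separation}

\punct{Proof of Proposition \ref{pr:W}}
Passing from $m$ to $m+1$ multiplies $J_{\phi'}^*\pi(g)J_\phi$ by $\la\phi,\phi'\ra$. Hence $W_g$ does not depend on $m$. The group $K_m$ preserves $L^m$ and $\sum S(x_j)$, so it fixes $\phi_m$. Hence $W_g$ depends only on $\frg$.

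The operator $\pi(\wt h)$ does not involve the first $m$ variables $x_j$, so it commutes with tensoring by $\phi_m$ in these variables. The operator $\pi(\wt g)$ does not involve the last $m'$ variables, so it commutes with integration against $\ov{\phi'_{m'}}$ in them. Therefore
$$
J_{\phi'}^*\pi(\wt g\,\wt h)J_\phi=\bigl(J_{\phi'}^*\pi(g)J_\phi\bigr)\bigl(J_{\phi'}^*\pi(h)J_\phi\bigr).
$$
\hfill$\square$

\punct{Proof of Proposition \ref{pr:delta}}
Let $P=\chi_g(Q,T)$. If $(u,0)\in P$, then $\eta$ lies in a fixed compact set, and by (\ref{eq:main}) so does $u$. The same argument applies to $(0,v)\in P$. Thus $\We(P)$ is defined.

Direct substitution shows that $\Psi(z)\phi_Q=\phi_Q$ for $z\in Q$, and that $\pi(g)\Psi(\xi)=\Psi(\eta)\pi(g)$ under (\ref{eq:main}). So for $(u,v)\in P$ with witnesses $\xi$, $\eta$ we have
$$
\Psi(v)J_{\phi_T}^*\pi(g)J_{\phi_Q}=J_{\phi_T}^*\Psi(\eta)\pi(g)J_{\phi_Q}
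=J_{\phi_T}^*\pi(g)\Psi(\xi)J_{\phi_Q}=J_{\phi_T}^*\pi(g)J_{\phi_Q}\Psi(u).
$$
This is (\ref{eq:weil}), so $W_g$ is a multiple of $\We(P)$. Next,
\begin{equation}
\la\pi(g)J_\phi F,J_{\phi'}F'\ra=|\det g|^{l/2}\int F(u)\phi_m(x)\,\ov{F'(v)\phi'_m(y)}\,d\xi,
\label{eq:matel}
\end{equation}
where $\xi=(u,x)\in\Mat_{n,l}$ and $g\xi=(v,y)$. If $F$, $F'$ are indicator functions of lattices, this is a Gauss integral over a lattice, and it is nonzero by Lemma \ref{l:gauss}. So $\delta\ne0$. The product formula follows from Proposition \ref{pr:W}. \hfill$\square$

\punct{A reformulation of Theorem \ref{th:sep}}
Put $r_0=2m+1$ for odd $p$, and $r_0=3m+1$ for $p=2$.

\begin{proposition}\label{pr:sep}
Let $g,h\in G_m$ and $l\ge\min(r_0,n)$. If
\begin{equation}
J_{\phi'}^*\pi(g)J_\phi=J_{\phi'}^*\pi(h)J_\phi
\label{eq:hyp}
\end{equation}
for all Gaussians $\phi$, $\phi'$ of level $l$, then $h\in K_mgK_m$.
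\end{proposition}

For odd $p$, the hypothesis of Theorem \ref{th:sep} gives (\ref{eq:hyp}) by Proposition \ref{pr:delta}. For $p=2$, regard $g$, $h$ as elements of $G_{m+1}$. Then both sides of (\ref{eq:hyp}) vanish if $\la\phi,\phi'\ra=0$, and they agree by hypothesis otherwise. So the theorem follows from the proposition, which we prove in the rest of this section.

\punct{Invariant measures}
Let $\Lambda_g\subset\Q_p^n\oplus\Q_p^n$ be the graph of $g$. The compact group $\mathcal K=K_m\times K_m$ acts on this space, and it suffices to find $\kappa\in\mathcal K$ with $\kappa\Lambda_g\subset\Lambda_h$.

Let $\nu_g$ be the image of the measure $|\det g|^{l/2}d\xi$ on $\Mat_{n,l}$ under $\xi\mapsto(\xi,g\xi)$. It is a Haar measure on $\Lambda_g^l$. Let $\ov\nu_g$ be its average over $\mathcal K$.

\begin{lemma}\label{l:measure}
$\ov\nu_g=\ov\nu_h$.
\end{lemma}

{\sc Proof.} Let $\cA$ be the linear span of the functions $F(u)\phi_m(x)\ov{F'(v)\phi'_m(y)}$, where $F$, $F'$ are locally constant and compactly supported. This is an algebra of continuous $\mathcal K$-invariant functions, closed under conjugation. It contains the indicator functions of arbitrarily large compact open sets. By (\ref{eq:matel}) and (\ref{eq:hyp}), the two measures agree on $\cA$.

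Let $\Omega$ be the open set where $x_1,\dots,x_m$ are linearly independent and $y_1,\dots,y_m$ are linearly independent. Since $kl\ge m$, its complement is a null set for both measures.

Suppose that $\cA$ does not separate a point $(u,x,v,y)\in\Omega$ from a point $(u',x',v',y')$. Then $u=u'$ and $v=v'$. A compact submodule is an intersection of lattices, so the $x_j$ and the $x_j'$ have the same $\Z_p$-span. Thus $x'_i=\sum f_{ij}x_j$ with an integral matrix $f$. Also $\sum S(x_j)=\sum S(x'_j)$ for all quadratic forms $S$. Since the $x_j$ are independent, this gives $f^tf=1$. The same holds for $y$, so the two points lie in one $\mathcal K$-orbit.

By the Stone--Weierstrass theorem, every continuous invariant function with compact support in $\Omega$ is a uniform limit of elements of $\cA$ supported in a fixed compact set. Both measures are invariant, so they coincide. \hfill$\square$

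\sm

The support of $\ov\nu_g$ is $\mathcal K\Lambda_g^l$. If $l\ge n$, take a point of $\Lambda_g^l$ whose columns span $\Lambda_g$. Some $\kappa\in\mathcal K$ sends it to $\Lambda_h^l$, and we are done. From now on $l\ge r_0$.

\punct{Gauss integrals over modules of homomorphisms}
Let $\cF$ be the ring of triples $f=(f_0,f_1,f_2)$, where $f_0\in\Z_p$ and $f_1$, $f_2$ are integral $m\times m$ matrices. Its rank over $\Z_p$ is
$$
d=2m^2+1 .
$$
It acts on $\Q_p^n\oplus\Q_p^n$, by $f_01_\alpha\oplus(1_k\otimes f_i)$ on the $i$-th summand. It contains $\mathcal K$ as the set of triples with $f_0=1$ and orthogonal $f_1$, $f_2$. Put $\sigma(f)=(f_0^2,f_1^tf_1,f_2^tf_2)$.

Fix $N\ge0$ and a quadratic form $q(f)$ that is a linear function of $\sigma(f)$. Let $D=\Q_p^{2n}/p^N\Z_p^{2n}$, and let $R_g\subset D$ be the image of $\Lambda_g$. For a finite submodule $U\subset D$ put
$$
\cS_g(U)=\{f\in\cF: fU\subset R_g\},\qquad b_g(U)=\int_{\cS_g(U)}\psi(q(f))\,df .
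$$
The set $\cS_g(U)$ is a lattice of rank $d$.

\begin{lemma}\label{l:few}
If $U$ is generated by $l$ elements, then $b_g(U)=b_h(U)$.
\end{lemma}

{\sc Proof.} Regard $\zeta\in D^l$ as a compact open subset of $(\Q_p^{2n})^l$. Its $\nu_g$-measure is a constant $c_g>0$ if $\zeta\in R_g^l$, and is zero otherwise. Therefore $\ov\nu_g(\zeta)=c_g\,a_g(\zeta)$, where $a_g(\zeta)$ is the probability that $\kappa\zeta\in R_g^l$ for a random $\kappa\in\mathcal K$. Lemma \ref{l:measure} with $\zeta=0$ gives $c_g=c_h$. Hence $a_g=a_h$.

Let the components of $\zeta$ generate $U$. The measure $\psi(q(f))\,df$ is invariant under left multiplication by $\mathcal K$. Hence $b_g(U)=\int_\cF a_g(f\zeta)\psi(q(f))\,df$, and the same formula holds for $h$. \hfill$\square$

\punct{Inclusion--exclusion}

\begin{lemma}\label{l:muller}
Suppose that $b_g(U)\ne b_h(U)$, while $b_g(U')=b_h(U')$ for all proper submodules $U'\subset U$. Then $U$ is generated by at most $r_0$ elements.
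\end{lemma}

{\sc Proof.} The minimal number of generators of $U$ is $r=\dim_{\F_p}U/pU$. Put $b=b_g(U)$, $b'=b_h(U)$. We may assume $|b|\ge|b'|$, so $b\ne0$.

For $f\in\cS_g(pU)$ let $U_f=\{\zeta\in U:f\zeta\in R_g\}$. This submodule contains $pU$. Let $E_g$ be the integral of $\psi\circ q$ over the set of those $f\in\cS_g(pU)$ for which $U_f=pU$. Define $E_h$ in the same way. M\"obius inversion on the subspaces of $U/pU$ gives
\begin{equation}
E_g=\sum_{pU\subset U'\subset U}(-1)^{j}p^{j(j-1)/2}\,b_g(U'),\qquad j=\dim U'/pU,
\label{eq:moeb}
\end{equation}
and similarly for $h$. All terms with $U'\ne U$ are the same for $g$ and $h$. Hence
\begin{equation}
|E_g-E_h|=p^{r(r-1)/2}\,|b-b'|.
\label{eq:diff}
\end{equation}

We have $p\,\cS_g(pU)\subset\cS_g(U)$, so $\cS_g(pU)$ consists of at most $p^d$ cosets of $\cS_g(U)$. The module $U_f$ depends only on the coset of $f$. So Lemma \ref{l:gauss}.a gives
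\begin{equation}
|E_g|\le p^d|b|,\qquad |b_g(U')|\le p^d|b|,\qquad |E_h|\le p^d\,\gamma(\cS_h(U)),
\label{eq:bounds}
\end{equation}
where $pU\subset U'\subset U$.

\sm

{\it Case $b'\ne0$.} This is the only case for odd $p$. Here $\gamma(\cS_h(U))=|b'|\le|b|$. By Lemma \ref{l:gauss}.b, $b'/b=\varepsilon p^{-j/2}\ne1$ with $\varepsilon^8=1$, $j\ge0$. Hence $|b-b'|\ge|b|/4$. Now (\ref{eq:diff}) and (\ref{eq:bounds}) give
$$
p^{r(r-1)/2}\le 8p^d .
$$
For odd $p$ we get $r(r-1)/2\le d+1=2m^2+2$, and so $r\le2m+1$. For $p=2$ we get $r(r-1)/2\le d+3\le2d$.

\sm

{\it Case $b'=0$, $p=2$.} If all the $b_h(U')$ in (\ref{eq:moeb}) vanish, then $E_h=0$. Otherwise take $U'$ with $b_h(U')\ne0$. Then $U'\ne U$, and by Lemma \ref{l:gauss}
$$
\gamma(\cS_h(U))\le\gamma(\cS_h(U'))=|b_h(U')|=|b_g(U')|\le2^d|b| .
$$
In both situations $|E_h|\le2^{2d}|b|$. So $2^{r(r-1)/2}\le2^d+2^{2d}$, and again $r(r-1)/2\le2d$.

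\sm

Finally, the inequality $r(r-1)/2\le2d=4m^2+2$ implies $r\le3m+1$. \hfill$\square$

\punct{End of the proof of Proposition \ref{pr:sep}}
By Lemmas \ref{l:few} and \ref{l:muller}, there is no minimal $U$ with $b_g(U)\ne b_h(U)$. So $b_g(U)=b_h(U)$ for all $U$, $q$ and $N$.

As a function of $q$, the number $b_g(U)$ is the Fourier transform of the image under $\sigma$ of the Haar measure of $\cS_g(U)$. Hence these images coincide for $g$ and $h$. Comparing their supports, we get $\sigma(\cS_g(U))=\sigma(\cS_h(U))$.

Take for $U$ the image of $\Lambda_g\cap\Z_p^{2n}$ in $D$. Then $1\in\cS_g(U)$. So $\cS_h(U)$ contains an element $f$ with $f_0=\pm1$ and $f_1,f_2\in K_m$. One of $\pm f$ lies in $\mathcal K$. Thus for each $N$ there is $\kappa_N\in\mathcal K$ with
$$
\kappa_N(\Lambda_g\cap\Z_p^{2n})\subset\Lambda_h+p^N\Z_p^{2n}.
$$
A limit point $\kappa$ of this sequence satisfies $\kappa\Lambda_g\subset\Lambda_h$. \hfill$\square$

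\section{Proofs. Inner functions}

\punct{Two lemmas from linear algebra}
Every element of $\Z_p$ is a sum of four squares in $\Z_p$, by Lagrange's theorem and compactness.

\begin{lemma}\label{l:gram}
Every symmetric integral matrix $M$ equals $r^tr$ for some integral rectangular matrix $r$ with $\ker r=\ker M$.
\end{lemma}

{\sc Proof.} Passing to the quotient by $\ker M$, we may assume that $M$ is nondegenerate. It is a $\Z_p$-combination of matrices $a^ta$, where $a$ runs over the rows $e_i$, $e_i+e_j$. Write the coefficients as sums of squares. \hfill$\square$

\sm

The next lemma is Witt's theorem for the general linear group.

\begin{lemma}\label{l:witt}
Let $\xi^\pm,\eta^\pm\in\Mat_{s,l}$ satisfy $\ker\xi^\pm=\ker\eta^\pm$ and $(\xi^+)^t\xi^-=(\eta^+)^t\eta^-$. Then $\eta^+=g\xi^+$, $\eta^-=g^{-t}\xi^-$ for some $g\in\GL(s,\Q_p)$.
\end{lemma}

{\sc Proof.} The maps $\rho=(\xi^-)^t$ and $\rho'=(\eta^-)^t$ have the same image. The rule $\xi^+e\mapsto\eta^+e$ is an isomorphism $g:\im\xi^+\to\im\eta^+$ with $\rho'g=\rho$. It maps $\im\xi^+\cap\ker\rho$ onto $\im\eta^+\cap\ker\rho'$. Extend this restriction to an isomorphism $\ker\rho\to\ker\rho'$. Now $g$ is defined on $\im\xi^++\ker\rho$. Choose a basis of a complement to $\rho(\im\xi^+)$ in $\im\rho$, and send $\rho$-preimages of its vectors to $\rho'$-preimages. We get an invertible $g$ with $\rho'g=\rho$, that is, $g^t\eta^-=\xi^-$. \hfill$\square$

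\punct{The Schwarz lemma}

\begin{lemma}\label{l:schwarz}
Let $Q,T,P$ and $Q',T',P'$ be self-dual submodules of levels $l$ and $l'$, with $\mu(P\oplus P')\subset\frm(Q\oplus Q')+\frm(T\oplus T')$. If $QA\subset Q'$ and $TA\subset T'$, then $PA\subset P'$.

In particular, these inclusions imply $\Phi(Q,T)A\subset\Phi(Q',T')$ for every inner function $\Phi$.
\end{lemma}

{\sc Proof.} The matrices $[z,z']$, $[z',z]$ are the off-diagonal blocks of $\mu(z\oplus z')$. Therefore
\begin{equation}
B(zA,z')=\tr\bigl((A^+)^t[z,z']\bigr)-\tr\bigl([z',z]A^-\bigr)=\lambda\bigl(\mu(z\oplus z')\bigr)
\label{eq:BA}
\end{equation}
for a linear functional $\lambda$ that depends only on $A$. By hypothesis, $\lambda$ is integral on $\frm(Q\oplus Q')$ and $\frm(T\oplus T')$. Hence $B(PA,P')\subset\Z_p$, and $PA\subset P'$ by self-duality. \hfill$\square$

\punct{One interpolation condition}

\begin{lemma}\label{l:lurk}
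Let $(Q,T,w)$ be a nondegenerate triple with $\mu(w)\in\frm(Q)+\frm(T)$. Then $w\in\chi_g(Q,T)$ for some $g$.
\end{lemma}

{\sc Proof.} Let $w=(u,v)$. We have $c^2\mu(x)=\mu(cx)$, and every element of $\Z_p$ is a sum of squares. So there are finite lists $x_j\in Q$, $y_j\in T$ satisfying (\ref{eq:balance}).

Choose $c_i\in\Z_p$ with $1+c_1^2+\dots+c_4^2=0$. For any $x\in Q$, we can append $x,c_1x,\dots,c_4x$ to the first list without violating (\ref{eq:balance}). The same holds for $T$ and the second list. By nondegeneracy, after finitely many such steps the four matrices $\xi^\pm$, $\eta^\pm$ built from $(u,x_j)$ and $(v,y_j)$ have zero kernels. Append zeros to make the lists equally long, and apply Lemma \ref{l:witt}. \hfill$\square$

\punct{Proof of Theorem \ref{th:pick}}\label{ss:pick}
Condition (\ref{eq:pick}) is necessary because $\chi_\frg$ is inner.

Assume (\ref{eq:pick}). Let $w_1,\dots,w_r$, with $w_s\in P_{i(s)}$, be a list containing generators of every $P_i$. Put
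$$
w=\bigoplus_s w_s,\qquad Q=\bigoplus_s Q_{i(s)},\qquad T=\bigoplus_s T_{i(s)} .
$$
The matrix $\mu(w)$ has blocks $[w_s,w_t]$. So it is an integer combination of the matrices $\mu(w_s\oplus w_t)$ and $\mu(w_s)$, padded with zeros. By (\ref{eq:pick}), these lie in $\frm(Q)+\frm(T)$. Lemma \ref{l:lurk} gives $g$ with $w\in\chi_g(Q,T)$. By (I1),
\begin{equation}
P_i\subset\chi_g(Q_i,T_i)\qquad\text{for all $i$}.
\label{eq:incl}
\end{equation}
Self-duality turns this into an equality. Note that the proof of (\ref{eq:incl}) works for any finitely generated submodules $P_i$ satisfying (\ref{eq:pick}).

By Lemma \ref{l:schwarz}, (\ref{eq:pick}) implies (\ref{eq:schwarz}). Conversely, let $p$ be odd and assume (\ref{eq:schwarz}). Now put $Q=Q_i\oplus Q_j$, $T=T_i\oplus T_j$, $P=P_i\oplus P_j$. If $A$ preserves $Q$ and $T$, then (\ref{eq:schwarz}), applied to the four blocks of $A$, shows that $A$ preserves $P$.

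Let $C$ be a matrix such that $\tr C\mu(z)$ is integral on $Q$ and $T$. Take $A=(C^t,-C)$. By (\ref{eq:BA}), $B(zA,z')$ is the polar form of $\tr C\mu(z)$. So it is integral on $Q$ and on $T$, and $A$ preserves these lattices. Hence $2\tr C\mu(w)=B(wA,w)\in\Z_p$ for $w\in P$. Since $p$ is odd, we get $\mu(w)\in(\frm(Q)+\frm(T))^{\lozenge\lozenge}$. This is (\ref{eq:pick}). \hfill$\square$

\punct{A universal test point}\label{ss:test}
Let $g\in G_m$. At level $2n$, split the columns into two groups of $n$. Then $\cH_{2n}=\cH'\oplus\cH''$, where
$$
\cH'=\{z^+=(*\ \,0),\ z^-=(0\ *)\},\qquad \cH''=\{z^+=(0\ *),\ z^-=(*\ \,0)\}.
$$
These are complementary Lagrangian subspaces. We split $\cV_{2n}$ in the same way. Equation (\ref{eq:main}) respects this splitting. For a submodule $X\subset\cH'$ let $X^\lozenge\subset\cH''$ be its dual with respect to $B$. Then $\wt X=X\oplus X^\lozenge$ is self-dual.

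Consider the following solution of (\ref{eq:main}):
$$
\xi_*^+=(1_n\ \,0),\quad \xi_*^-=(0\ \,1_n),\qquad \eta_*^+=(g\ \,0),\quad\eta_*^-=(0\ \,g^{-t}).
$$
Write $\xi_*=(u,x_1,\dots,x_m)$ and $\eta_*=(v,y_1,\dots,y_m)$. Let $w_*=(u,v)$, and let $X,Y\subset\cH'$ be the $\Z_p$-spans of the $x_j$ and of the $y_j$. Then $w_*\in\chi_g(\wt X,\wt Y)$.

\punct{Proof of Theorem \ref{th:fib}}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear.

\sm

(ii)$\Rightarrow$(iii). Take decreasing sequences of lattices $X_N,Y_N\subset\cH'$ with intersections $X$, $Y$. Then $w_*\in\chi_g(\wt X_N,\wt Y_N)=\chi_h(\wt X_N,\wt Y_N)$. Choose witnesses for $h$ and discard their $\cH''$-components. We get witnesses with $x'_i\in X_N$, $y'_i\in Y_N$. By compactness, there are witnesses with $x'_i\in X$, $y'_i\in Y$. They have the form $\widehat f_1\xi_*$, $\widehat f_2\eta_*$ with integral $f_1$, $f_2$. For these witnesses, the equation (\ref{eq:main}) for $h$ is (\ref{eq:inter}).

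\sm

(iii)$\Rightarrow$(iv). Transposing the second equation in (\ref{eq:inter}) gives $g\widehat f_1^{\,t}=\widehat f_2^{\,t}h$. So the symmetric matrices $M_i=1-\widehat f_i^{\,t}\widehat f_i$ satisfy
$$
gM_1=M_2g,\qquad g^{-t}M_1=M_2g^{-t}.
$$
By Lemma \ref{l:gram}, there are integral $s\times m$ matrices $r_i$ with $r_i^tr_i=1-f_i^tf_i$ and $\ker r_i=\ker(1-f_i^tf_i)$. Let $\rho_i:\Q_p^n\to\Q_p^{ks}$ be zero on $\Q_p^\alpha$ and equal to $1_k\otimes r_i$ on the other summand. Then $\rho_i^t\rho_i=M_i$ and $\ker\rho_i=\ker M_i$.

The matrices $\xi^\pm=\rho_1$, $\eta^+=\rho_2g$, $\eta^-=\rho_2g^{-t}$ all have kernel $\ker M_1$, and $(\eta^+)^t\eta^-=g^tM_2g^{-t}=M_1$. Lemma \ref{l:witt} gives $e\in\GL(ks,\Q_p)$ with
$$
e\rho_1=\rho_2g,\qquad e^{-t}\rho_1=\rho_2g^{-t}.
$$
Thus (\ref{eq:inter}) remains true if we replace $h$ by $h\oplus e$ and $f_i$ by $F_i=\binom{f_i}{r_i}$. Now $F_i^tF_i=1$, so the matrices
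$$
\kappa_i=\begin{pmatrix}F_i&1-F_iF_i^t\\0&F_i^t\end{pmatrix}
$$
lie in $K_{m+m'+s}$. Put $g'=\widehat\kappa_2^{\,-1}(h\oplus e\oplus1_{km})\,\widehat\kappa_1$. On the subspace $\Q_p^n$ corresponding to the first $m$ coordinates, $g'$ acts as $g$, and $(g')^{-t}$ acts as $g^{-t}$. So $g'$ preserves both this subspace and its orthogonal complement. Thus $g'=g\oplus e'$, which gives (iv). \hfill$\square$

\punct{Proof of Theorem \ref{th:im}}
a) Let $\Phi$ be finite and determined by $(Q,T,w)$. By (I2) and Lemma \ref{l:lurk}, $w\in\chi_g(Q,T)$ for some $g$. Hence $\Phi=\chi_g$.

Conversely, let $g\in G_m$, and take the triple $(\wt X,\wt Y,w_*)$ of Subsection \ref{ss:test}. It is nondegenerate. Indeed, each of $\xi_*^\pm$, $\eta_*^\pm$ is invertible on one group of columns and zero on the other. The other group is covered by $X^\lozenge$ and $Y^\lozenge$, which contain lattices of $\cH''$.

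Let $\Phi$ be inner with $w_*\in\Phi(\wt X,\wt Y)$. Let $w\in\chi_g(Q,T)$, at any level, have witnesses $\xi$, $\eta$. Put
$$
A^+=\begin{pmatrix}\xi^+\\0\end{pmatrix},\qquad A^-=\begin{pmatrix}0\\ \xi^-\end{pmatrix}.
$$
Then $\xi_*A=\xi$, $\eta_*A=\eta$ and $\cH''A=0$. So $\wt XA\subset Q$, $\wt YA\subset T$ and $w_*A=w$. By Lemma \ref{l:schwarz}, $w\in\Phi(Q,T)$. Thus $\chi_g(Q,T)\subset\Phi(Q,T)$, and equality follows by self-duality. So $\chi_g$ is finite. The statement about $\Gamma/Z$ now follows from Theorem \ref{th:fib}.

\sm

b) Let $\Phi$ satisfy (I1), (I2). Enumerate all pairs $(Q_i,T_i)$ of self-dual lattices of all levels. For $i\le N$ let $P_i$ be the set of $w\in\Phi(Q_i,T_i)$ such that $p^Nw$ is integral. These submodules are finitely generated and satisfy (\ref{eq:pick}). Subsection \ref{ss:pick} gives $g_N$ satisfying (\ref{eq:incl}) for $i\le N$. Then $\chi_{g_N}(Q_i,T_i)\nearrow\Phi(Q_i,T_i)$ for each $i$.

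Conversely, let $\Phi$ be such a limit. Each $w\in\Phi(Q,T)$ lies in $\chi_{g_N}(Q,T)$ for large $N$, which gives (I2). If also $w'\in\Phi(Q',T')$, then $w\oplus w'$ lies in $\chi_{g_N}(Q\oplus Q',T\oplus T')$ for large $N$. Hence it lies in the closed set $\Phi(Q\oplus Q',T\oplus T')$. By self-duality we get (I1). \hfill$\square$

\section{Proofs. Lower bounds for the level}

\punct{An unramified ring of symmetric matrices}
For a suitable $c\ne0$, the form $\mathrm{Tr}(c\,ab)$ on $\F_{p^m}$ has an orthonormal basis over $\F_p$. For odd $p$, choose $c$ so that the discriminant is a square. For $p=2$, take $c=1$; the form is nondegenerate and not alternating.

In this basis, multiplication by a generator of $\F_{p^m}^\times$ is a symmetric matrix. Lift it to a symmetric integral matrix $\theta_0$. Both $\theta_0$ and $\theta_0^2$ have degree $m$ modulo $p$. The ring $\cO=\Z_p[\theta_0]$ is the ring of integers of an unramified extension of $\Q_p$, and it consists of symmetric matrices. We identify $\Z_p^m$ with $\cO$ as an $\cO$-module. The standard form becomes $\tau(ab)$ for some linear functional $\tau$.

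Below $\theta$ runs over $\theta_0+p^3\cO$. Let $a\in\Q_p[t]$ be nonzero and of degree $<m$. Then
\begin{equation}
a(\theta)/a(\theta_0)\in1+p^3\cO,\qquad a(\theta^2)/a(\theta_0^2)\in1+p^3\cO .
\label{eq:ratio}
\end{equation}
Indeed, after scaling, $a$ is integral and nonzero modulo $p$. Then $a(\theta_0)$ and $a(\theta_0^2)$ are units.

\begin{lemma}\label{l:minors}
Let $M$, $M'$ be symmetric matrices over $\cO\otimes\Q_p$. Suppose that each minor of $M'$ is the corresponding minor of $M$ times an element of $1+p^3\cO$. Then $M'=V^tMV$ for some $V$ invertible over $\cO$.
\end{lemma}

{\sc Proof.} We use induction on the order, and may assume $M\ne0$. Scale both matrices so that $M$ is integral and has a unit entry. Then $M$ has a principal block $M_0$ of order 1 or 2 that is invertible over $\cO$. The corresponding block of $M'$ is $M'_0=M_0(1+p^3C)$ with integral $C$.

The binomial series $V_0=(1+p^3C)^{1/2}$ converges, also for $p=2$. Since $M_0C$ is symmetric, $V_0^tM_0V_0=M_0V_0^2=M_0'$. Over $\cO$, each of $M$, $M'$ is equivalent to the direct sum of its block and the Schur complement of this block. The minors of a Schur complement are ratios of minors of the whole matrix. So the induction hypothesis applies to the complements. \hfill$\square$

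\punct{Proof of Theorem \ref{th:low}.a}
Let $g_\theta=1_\alpha\oplus\theta\oplus1_{(k-1)m}$. The eigenvalues of $g^tg$ different from 1, with their multiplicities, are invariants of a double coset. So each double coset contains only finitely many of the $g_\theta$.

Let $\phi$, $\phi'$ be Gaussians given by $(L,S)$ and $(L',S')$. Let $D_\theta$ multiply the first row of a $k\times l$ matrix by $\theta$. By (\ref{eq:matel}), $J_{\phi'}^*\pi(g_\theta)J_\phi$ is the scalar
$$
I(\theta)=\int_{L\otimes\cO}1_{L'\otimes\cO}(D_\theta x)\,\psi\bigl(\tau(S(x)-S'(D_\theta x))\bigr)\,dx .
$$
The indicator function here is the average of $\psi(\tau(z\cdot D_\theta x))$ over $z\in L'^{\lozenge}\otimes\cO$. So, up to a factor independent of $\theta$, $I(\theta)$ is the integral over $(L\oplus L'^{\lozenge})\otimes\cO$ of $\psi\circ\tau$ applied to the quadratic form
$$
S(x)-S'(D_\theta x)+z\cdot D_\theta x .
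$$
In a basis of $L\oplus L'^{\lozenge}$, the matrix of this form is $E(\theta)^tM_*E(\theta)$. Here $E(\theta)=E_0+\theta E_1$ is the matrix of the map $(x,z)\mapsto(x,D_\theta x,z)$. The matrices $M_*$, $E_0$, $E_1$ are defined over $\Q_p$, and $E_1$ has rank $l$. By the Cauchy--Binet formula, all minors of $E(\theta)^tM_*E(\theta)$ are polynomials in $\theta$ of degree at most $2l$. If $2l<m$, then (\ref{eq:ratio}) and Lemma \ref{l:minors} give $I(\theta)=I(\theta_0)$.

Let $k=1$. Since $\theta$ is a unit, $I(\theta)$ is the integral over $(L\cap L')\otimes\cO$ corresponding to the form $S-\theta^2S'$ in $l$ variables. Its minors are polynomials in $\theta^2$ of degree at most $l$. So the same argument works for $l<m$. \hfill$\square$

\punct{Proof of Theorem \ref{th:low}.b}
Take $m>2l_0$. Equip $\mathcal M=\cO\oplus\cO$ with the unimodular form $\tau(a_1b_2+a_2b_1)$. By Lemma \ref{l:gram}, $\mathcal M$ embeds isometrically in some $\Z_p^s$. Since $\mathcal M$ is unimodular, $\Z_p^s=\mathcal M\oplus\mathcal M^\perp$.

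Consider the copy of $\mathcal M\otimes\Q_p$ in the first of the $k$ copies of $\Q_p^s$. Let $d_\theta$ be multiplication by $\theta$ on this subspace and the identity on its orthogonal complement. This operator is symmetric. Let $c$ send the first basis vector of $\Q_p^\alpha$ to the vector $(1,0)$ of this subspace, and the other basis vectors to zero. Put
$$
h_\theta=\begin{pmatrix}1_\alpha&0\\c&d_\theta\end{pmatrix}\in G_s .
$$
Equation (\ref{eq:main}) becomes
$$
v^+=u^+,\qquad y^+=cu^++d_\theta x^+,\qquad u^--v^-=c^ty^-,\qquad x^-=d_\theta y^- .
$$
This system splits along $\Z_p^s=\cO\oplus\cO\oplus\mathcal M^\perp$. The first summand constrains only $u^+$, the second only $u^--v^-$, and the third neither. By self-duality, for lattices $Q$, $T$ we have
$$
\chi_{h_\theta}(Q,T)=\{(u,v):\ v^+=u^+\in X_\theta,\ \ u^--v^-\in X_\theta^\lozenge\}.
$$
Here $X_\theta$ is the set of $u^+$ such that
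\begin{equation}
\epsilon(u^+)\in T\otimes\cO+(D_\theta\oplus D_\theta^{-1})(Q\otimes\cO),
\label{eq:member}
\end{equation}
and $\epsilon(u^+)\in\cH_l$ has the first row of $u^+$ as the first row of its $+$ component, with all other entries zero.

A vector lies in the $\cO$-lattice spanned by the columns of a matrix if and only if appending it does not increase the largest absolute value of the maximal minors. In (\ref{eq:member}) these minors are Laurent polynomials in $\theta$ over $\Q_p$, with exponents between $-l$ and $l$. For $l\le l_0$, their absolute values do not depend on $\theta$, by (\ref{eq:ratio}). So $\chi^{[l]}_{h_\theta}(Q,T)$ does not depend on $\theta$.

Suppose now that $h_\theta$ and $h_{\theta'}$ have the same characteristic functions at all levels. Take $f_1$, $f_2$ from Theorem \ref{th:fib}, and put $F_i=1_k\otimes f_i$. The blocks of (\ref{eq:inter}) give
$$
F_2c=c,\qquad F_2d_\theta=d_{\theta'}F_1,\qquad F_1d_\theta=d_{\theta'}F_2 .
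$$
Hence $F_2d_\theta^2=d_{\theta'}^2F_2$. If $a$ is the minimal polynomial of $\theta^2$, then $a(d_{\theta'}^2)c=F_2\,a(d_\theta^2)c=0$. So $a(\theta'^2)=0$. For a given $\theta$ this leaves finitely many $\theta'$, which completes the proof. \hfill$\square$

\end{document}
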